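\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[a4paper, vmargin={2cm,3cm}, includehead]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{theoremK}{Khintchine Recurrence Theorem~(\cite{Kh34})}
\newtheorem*{theoremS}{Sinai Factor Theorem~(\cite{Si64}, see also \cite{OW75})}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Under-recurrence of all orders]{Under-recurrence of all orders\\ and a sharp entropy threshold}
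\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a set $A$ totally under-recurrent if $\mu(A\cap T^{-n_1}A\cap\cdots\cap T^{-n_\ell}A)\leq\mu(A)^{\ell+1}$ for every $\ell$ and all distinct $n_1,\ldots,n_\ell\in\N$. We prove that an ergodic system has such a set of measure $a$ if and only if its entropy is at least $a\log(1/a)$, and that all the inequalities can then be made strict. The critical value is included, the system need not be invertible, and the same criterion holds for free ergodic actions of infinite amenable groups. In particular, total under-recurrence characterizes positive entropy, whereas under-recurrence of any fixed order occurs in mixing systems of zero entropy. This sharpens results of Boshernitzan, Frantzikinakis and Wierdl.
\end{abstract}

\maketitle

\section{Introduction}

A set of positive measure returns to itself, infinitely often, almost as much as an independent set would:

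\begin{theoremK}
If $A$ is a measurable set in a measure preserving system $(X,\X,\mu,T)$ and $\ve>0$, then infinitely many $n\in\N$ satisfy
$$
\mu(A\cap T^{-n}A)\geq\mu(A)^2-\ve.
$$
\end{theoremK}

Likewise, for each $\ell$ there are infinitely many tuples of distinct positive integers with
\begin{equation}\label{E:Kh}
\mu(A\cap T^{-n_1}A\cap\cdots\cap T^{-n_\ell}A)\geq\mu(A)^{\ell+1}-\ve.
\end{equation}
Boshernitzan, Frantzikinakis and Wierdl \cite{BFW17} showed that the $\ve$ is needed. For $\ell=1$, every ergodic system of positive entropy has a set for which \eqref{E:Kh} with $\ve=0$ always fails \cite[Theorem~7.1]{BFW17}. For each $d$, some mixing system has a set, depending on $d$, for which it always fails when $\ell\leq d$ \cite[Theorem~2.3]{BFW17}. Some mixing systems have no such set even for $\ell=1$, which answered a question of Bergelson \cite{Be96}. Adams \cite{Ad17} obtained this last fact independently, and produced sets satisfying the opposite inequality in all invertible mixing systems. Adams, Bergelson and Sun \cite{ABS18} treated density one and Ces\`aro versions, and the opposite inequality for higher orders and for amenable groups.

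Sets that work for all $\ell$ at once can be extracted from the probability literature. The stationary determinantal processes of Lyons and Steif \cite{LS03} are Bernoulli, and by Hadamard's inequality they give such sets whenever no Fourier coefficient of the symbol vanishes. With Sinai's theorem, this yields examples of small measure in every invertible ergodic system of positive entropy. Two questions are left.

\begin{question}
Exactly which ergodic systems have a set for which \eqref{E:Kh} with $\ve=0$ fails for every $\ell$ and all distinct $n_1,\ldots,n_\ell$?
\end{question}

\begin{question}
In a given system, which measures can such a set have?
\end{question}

We answer both completely. The systems are those of positive entropy, and the possible measures are the numbers $a\in(0,1)$ with $a\log(1/a)\leq h(T)$ (Theorem~\ref{T:main}). The necessity of this condition is a short computation. The substance of the paper is that it is sufficient, even when equality holds.

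\section{Main results}

A \emph{system} $(X,\X,\mu,T)$ consists of a Lebesgue probability space and a measure preserving map, not necessarily invertible. Its entropy is $h(T)$, and $H$ denotes Shannon entropy. We put $\N_0:=\N\cup\{0\}$ and
$$
h_a:=a\log(1/a),\qquad a\in(0,1).
$$

\begin{definition}
Let $A\in\X$ with $0<\mu(A)<1$.
\begin{enumerate}
\item $A$ is \emph{under-recurrent of order $\ell$} if
$$
\mu\Big(\bigcap_{n\in F}T^{-n}A\Big)\leq\mu(A)^{|F|}
$$
for every $F\subset\N_0$ with $2\leq|F|\leq\ell+1$.
\item $A$ is \emph{totally under-recurrent} if this holds for every $\ell$.
\item We add the word \emph{strictly} when all these inequalities are strict.
\end{enumerate}
For an action of a group $G$ we use the same terms, with $F\subset G$ and the sets $g^{-1}A$.
\end{definition}

Probabilists call the second condition negative upper orthant dependence. In combinatorics it is a spread condition, as in \cite{FKNP21}.

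\subsection{Totally under-recurrent sets}

\begin{theorem}\label{T:main}
Let $(X,\X,\mu,T)$ be an ergodic system and $a\in(0,1)$. The following are equivalent:
\begin{enumerate}[(i)]
\item There is a strictly totally under-recurrent set of measure $a$.
\item There is a totally under-recurrent set of measure $a$.
\item $h(T)\geq a\log(1/a)$.
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ Every measure in $(0,1)$ occurs exactly when $h(T)\geq1/e$. If $0<h(T)<1/e$, the measures that are missed form an open interval around $1/e$.

$\bullet$ For invertible systems ergodicity can be dropped, provided that (iii) is required of almost every ergodic component; see Section~\ref{SS:nonerg}.

$\bullet$ The opposite inequalities have no threshold. Take the over-recurrent set of \cite[Theorem~7.1]{BFW17}, consisting of the sequences in $\{0,1,2\}^\N$ whose first non-zero entry is $1$, and use the weights $1-\delta$, $\delta a$, $\delta(1-a)$. The intersection indexed by $F$ has measure $a\prod_g\big(a+(1-a)(1-\delta)^g\big)>a^{|F|}$, where $g$ runs over the gaps of $F$. The entropy tends to $0$ with $\delta$.
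\end{remarks}

Below the threshold, the $\ve$ in \eqref{E:Kh} can be removed at all high orders.

\begin{corollary}\label{C:Kh}
Let the system be ergodic and suppose that $h(T)<\mu(A)\log(1/\mu(A))$. Then for every large enough $\ell$ there are infinitely many tuples of distinct $n_1,\ldots,n_\ell\in\N$ with
$$
\mu(A\cap T^{-n_1}A\cap\cdots\cap T^{-n_\ell}A)>\mu(A)^{\ell+1}.
$$
\end{corollary}

The threshold does not depend on the acting group.

\begin{theorem}\label{T:amenable}
Theorem~\ref{T:main} holds for every free ergodic measure preserving action of a countably infinite amenable group on a Lebesgue space.
\end{theorem}

On the other hand, no finite set of orders forces positive entropy.

\begin{theorem}\label{T:finite}
For all $\ell\in\N$ and $a\in(0,1)$, some mixing system of zero entropy has a set of measure $a$ that is strictly under-recurrent of order $\ell$.
\end{theorem}

\subsection{Totally under-recurrent functions}

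A function $f\colon X\to[0,1]$ is \emph{totally under-recurrent} if it is non-constant and $\int\prod_{n\in F}f\circ T^n\,d\mu\leq(\int f\,d\mu)^{|F|}$ for every finite $F\subset\N_0$. At order one, under-recurrent $L^2$ functions exist exactly in the systems with a Lebesgue component \cite[Theorem~2.5]{BFW17}. Here is the counterpart for all orders.

\begin{theorem}\label{T:functions}
If $f$ is a totally under-recurrent function in an ergodic system, then its conditional expectation on the Pinsker factor is constant. Consequently, the following are equivalent for an ergodic system:
\begin{enumerate}[(i)]
\item It has a totally under-recurrent function.
\item It has a strictly totally under-recurrent set.
\item It has positive entropy.
\end{enumerate}
\end{theorem}

So the all-orders version of \cite[Problem~2]{BFW17} has a positive answer for ergodic systems.

\subsection{Combinatorial consequences}

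Write $d(E)$ for the density of $E\subset\N$; using this symbol includes the assertion that the density exists. If all blocks of length $n$ have frequencies in the sequence $\one_E$, let $H_n(E)$ be the entropy of these frequencies. The next statement refines the under-recurrent part of \cite[Theorem~2.9]{BFW17}.

\begin{theorem}\label{T:comb}
Let $a\in(0,1)$. If $d(E)=a$ and
\begin{equation}\label{E:comb}
d\big(E\cap(E-n_1)\cap\cdots\cap(E-n_\ell)\big)\leq a^{\ell+1}
\end{equation}
for all $\ell$ and all distinct $n_1,\ldots,n_\ell\in\N$, then $H_n(E)\geq nh_a$ for every $n$. In particular, $\one_E$ contains at least $a^{-an}$ different blocks of length $n$. There is a set $E$ of density $a$ for which all the inequalities \eqref{E:comb} are strict and $H_n(E)/n\to h_a$.
\end{theorem}

\subsection{Open problems}

Our methods say nothing about \cite[Problem~1]{BFW17}, which asks for over-recurrent sets in all weakly mixing systems. They do suggest a question about partitions, where the necessity of the condition follows from Theorem~\ref{T:main}.

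\medskip
\noindent{\bf Problem.} \emph{Let $a_1,\ldots,a_r\in(0,1)$ have sum $1$. Does every ergodic system with $h(T)\geq\max_ih_{a_i}$ have a partition into totally under-recurrent sets of measures $a_1,\ldots,a_r$?}

\section{Total under-recurrence forces entropy}

\subsection{The lower bound}

The next lemma is an entropy form of the familiar fact that a spread family of sets must be large.

\begin{lemma}\label{L:lower}
Let $A_1,\ldots,A_n$ have measure $a$, and suppose that $\mu(\bigcap_{i\in F}A_i)\leq a^{|F|}$ for every $F\subset\{1,\ldots,n\}$. Then the partition that they generate has entropy at least $nh_a$.
\end{lemma}

\begin{proof}
The atom containing $x$ has measure at most $a^{N(x)}$, where $N=\sum_i\one_{A_i}$. Hence the entropy is at least $\log(1/a)\int N\,d\mu=nh_a$.
\end{proof}

Apply the lemma to the translates of $A$ along intervals, or along F\o lner sets. This proves (ii)$\Longrightarrow$(iii) in Theorems~\ref{T:main} and~\ref{T:amenable}. The implication (i)$\Longrightarrow$(ii) is trivial.

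\begin{proof}[Proof of Corollary~\ref{C:Kh}]
By what was just shown, there is a finite $F$ for which $B:=\bigcap_{n\in F}T^{-n}A$ has measure greater than $\mu(A)^{|F|}$. The averages of $\mu(B\cap T^{-n}A)$ tend to $\mu(B)\mu(A)$. So infinitely many $n$ can be adjoined to $F$ without losing the strict inequality. Now iterate.
\end{proof}

\subsection{Proof of Theorem~\ref{T:functions}}

Let $a:=\int f\,d\mu$, and let $B$ be a set such that the partition $\{B,X\setminus B\}$ generates a process of zero entropy. Suppose that $\int_Bf\,d\mu\neq a\mu(B)$. Passing to the complement if necessary, we have $\int_Bf\,d\mu>b\mu(B)$ for some $b>a$.

We use an exponential moment, as in \cite{PS97}. Fix $t>0$ so small that $\theta:=(1+ta)(1+t)^{-b}<1$. For a finite $J\subset\N_0$, expanding the product gives
$$
\int\prod_{n\in J}(1+t\,f\circ T^n)\,d\mu\leq(1+ta)^{|J|}.
$$
Since $(1+t)^v\leq1+tv$ for $v\in[0,1]$, it follows that
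\begin{equation}\label{E:chernoff}
\mu\Big\{x\colon\sum_{n\in J}f(T^nx)\geq b|J|\Big\}\leq\theta^{|J|}.
\end{equation}

Let $J_N(x):=\{0\leq n<N\colon T^nx\in B\}$. By the ergodic theorem and the Shannon--McMillan theorem, the following hold for all $x$ outside a set of measure $o(1)$:
\begin{itemize}
\item $|J_N(x)|\geq\mu(B)N/2$;
\item $\sum_{n\in J_N(x)}f(T^nx)\geq b|J_N(x)|$;
\item $J_N(x)$ belongs to a fixed collection of $e^{o(N)}$ sets.
\end{itemize}
Summing \eqref{E:chernoff} over this collection gives $1-o(1)\leq e^{o(N)}\theta^{\mu(B)N/2}$, which is absurd.

This proves the first assertion, and hence (i)$\Longrightarrow$(iii). The implication (ii)$\Longrightarrow$(i) is clear. Finally, (iii)$\Longrightarrow$(ii) follows from Theorem~\ref{T:main}, proved below, because $h_a\to0$ as $a\to0$. \qed

\section{An under-recurrent word of least entropy}

Fix $a\in(0,1)$. In this section we solve a version of the problem in which there is no dynamics.

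\begin{proposition}\label{P:word}
There is a random word $u=u_0\cdots u_{L-1}$ in the letters $0,1$, whose length $L\geq1$ has finite mean, with the following properties. For finite $F\subset\N_0$ put
$$
\Phi(F):=\E\prod_{l\in F,\ l<L}\frac{u_l}{a}.
$$
\begin{enumerate}[(i)]
\item $\Phi(F)\leq1$ for every $F$, with equality if $|F|\leq1$.
\item If $|F|\geq2$, then $\Phi(F+j)<1$ for some $j\in\N_0$.
\item $H(u)\leq h_a\,\E L$.
\end{enumerate}
\end{proposition}

Every outcome of the construction will have probability exactly $a^{k}$, where $k$ is its number of ones. For transcendental $a$ this cannot be arranged with finitely many non-trivial outcomes. We therefore build $u$ from blocks, and pass the rounding error in the size of each code on to the next block.

\subsection{Codes}

In this subsection $n$ is large in terms of $a$. We identify binary words of length $n$ with subsets of $\Z_n$, and set
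$$
r:=an-\sqrt n,\qquad q(k,m):=\prod_{l=0}^{m-1}\frac{k-l}{n-l}.
$$
Thus $q(k,m)$ is the probability that a uniformly random $k$-subset of $\Z_n$ contains a given $m$-set. The first lemma is proved by the usual random coding argument.

\begin{lemma}\label{L:codes}
Let $n$ be a sufficiently large prime. For $s=1,\ldots,12$, let $k_s$ be an integer with $|k_s-an|\leq2$, and let $M_s$ be a multiple of $n$ in $[a^{-an}/n,\,na^{-an}]$. Then there are disjoint, rotation invariant families $\C_s$, each consisting of $M_s$ subsets of $\Z_n$ of size $k_s$, such that:
\begin{enumerate}[(a)]
\item Any two distinct members of $\bigcup_s\C_s$ have at most $r$ common elements.
\item If $F\subset\Z_n$ has $m\leq r$ elements, then the proportion of members of $\C_s$ containing $F$ is at most $q(k_s,m)+n^{-2}a^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the rotation orbits one at a time. Call a $k_s$-set $w$ \emph{admissible} if it has at most $r$ elements in common with each set already chosen, and with each $w+t$, $t\neq0$. An admissible set has $n$ distinct rotations, all of them new, and adding them preserves (a).

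If two sets of size at most $an+2$ share more than $r$ elements, their symmetric difference has at most $2\sqrt n+4$ elements. There are only $e^{o(n)}$ subsets of $\Z_n$ this small. Moreover, since $n$ is prime, the set $w\triangle(w+t)$ determines $w$ up to complementation for each $t\neq0$. So at most $(12na^{-an}+2n)e^{o(n)}$ sets are inadmissible, out of
$$
\binom n{k_s}=a^{-an}(1-a)^{-(1-a)n}e^{o(n)}.
$$
With $\tau:=n^{-3}$, the proportion of admissible sets is therefore always at least $(1+\tau)^{-1}$. At each step, choose an admissible set uniformly at random and add its orbit.

Fix $s$ and $F$ as in (b), and write $q:=q(k_s,m)$ and $K:=M_s/n$. Note that $q\leq(k_s/n)^m\leq e^2a^m$. Let $Z_j\in[0,1]$ be the proportion of sets containing $F$ in the $j$-th orbit of $\C_s$. Given the earlier choices, $Z_j$ has mean at most $(1+\tau)q$. Since $e^{\tau z}\leq1+\tau(1+\tau)z$ on $[0,1]$, we get
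$$
\E\exp\Big(\tau\sum_{j=1}^KZ_j\Big)\leq\exp\big(\tau K(q+3\tau q)\big).
$$
By Markov's inequality, (b) fails for this $s$ and $F$ with probability at most
$$
\exp\big(\tau K(3\tau q-n^{-2}a^m)\big)\leq\exp\big(-\tfrac12n^{-5}Ka^m\big)\leq\exp\big(-\tfrac12n^{-7}a^{-\sqrt n}\big).
$$
A union bound over the at most $12\cdot2^n$ pairs $(s,F)$ completes the proof.
\end{proof}

To obtain density exactly $a$ we mix two sizes. Let
$$
k_0:=\lfloor an\rfloor-1,\qquad k_1:=\lfloor an\rfloor+2,\qquad t_1:=\frac{an-k_0}3,\qquad t_0:=1-t_1.
$$
Then $|k_i-an|\leq2$, $t_i\in[1/3,2/3]$, and $t_0k_0+t_1k_1=an$.

\begin{lemma}\label{L:weights}
If $n$ is sufficiently large and $2\leq m\leq r$, then
$$
t_0\,q(k_0,m)+t_1\,q(k_1,m)+n^{-2}a^m<a^m.
$$
\end{lemma}

\begin{proof}
For $k\in\{k_0,k_1\}$ and $0\leq l<m$ we have
$$
\frac{k-l}{n-l}=\frac kn\Big(1-\frac{l(n-k)}{k(n-l)}\Big)\leq\frac kn\exp\Big(-\frac{(1-a)l}{2n}\Big).
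$$
As $m(m-1)/2\geq m^2/4$, this gives
$$
q(k_i,m)\leq a^me^{v_i}\exp\Big(-\frac{(1-a)m^2}{8n}\Big),\qquad v_i:=\frac{m(k_i-an)}{an}.
$$
Here $|v_i|\leq2m/(an)\leq2$ and $t_0v_0+t_1v_1=0$. Using $e^v\leq1+v+2v^2$ for $|v|\leq2$, we find $\sum_it_ie^{v_i}\leq\exp(8m^2/(an)^2)$. For large $n$ it follows that
$$
\sum_it_i\,q(k_i,m)\leq a^m\exp\Big(-\frac{(1-a)m^2}{16n}\Big)<a^m(1-n^{-2}).\qedhere
$$
\end{proof}

\subsection{Proof of Proposition~\ref{P:word}}

Let $n_0<n_1<\cdots$ be the primes beyond a sufficiently large bound. Cut $\N_0$ into consecutive intervals $I_0,I_1,\ldots$ of lengths $n_0,n_1,\ldots$, and identify $I_j$ with $\Z_{n_j}$.

\medskip\noindent{\bf The construction.}
A \emph{state} is a triple $(j,x,\epsilon)$ with $j\in\N_0$, $x\in[1,2]$ and $\epsilon\in\{0,1\}$. Fix $j$ and $x$, and use the notation above with $n=n_j$. For $i=0,1$ put $Q_i:=\frac12t_ixa^{-k_i}$. Let $M_i$ be the largest multiple of $n$ not exceeding $Q_i/2$, and let $x_i:=Q_i/M_i-1$. Since $n_0$ is large, $x_i\in[1,2]$ and $M_i$ lies in the range allowed in Lemma~\ref{L:codes}. Also
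\begin{equation}\label{E:mass}
\frac{M_ia^{k_i}}x\,(2+2x_i)=t_i.
\end{equation}
Lemma~\ref{L:codes} supplies twelve families, depending on $j$ and $x$,
$$
\C(\epsilon,i,\delta),\qquad\epsilon,i\in\{0,1\},\quad\delta\in\{0,1,*\},
$$
where $\C(\epsilon,i,\delta)$ consists of $M_i$ sets of size $k_i$.

In state $(j,x,\epsilon)$ we choose a set $w$ from the six families with first index $\epsilon$. Each $w\in\C(\epsilon,i,\delta)$ is given the probability
\begin{equation}\label{E:prob}
a^{|w|}\,\frac{x'}x,\qquad\text{where }x':=\begin{cases}2&\text{if }\delta=*,\\ x_i&\text{if }\delta\in\{0,1\}.\end{cases}
\end{equation}
These probabilities add up to $1$ by \eqref{E:mass}. We write the word $w$ in the positions $I_j$. If $\delta=*$ we stop, and otherwise we move to the state $(j+1,x_i,\delta)$.

Start in the state $(0,1,\epsilon)$, where $\epsilon$ is a fair bit, and let $u$ be the word written when we stop. At each step the probability of stopping lies in $[1/3,1/2]$. Hence every interval $I_j$ is reached with positive probability, and $\E L\leq\sum_j(2/3)^jn_j<\infty$.

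\medskip\noindent{\bf Proof of (i).}
Fix $F$. Let $V(j,x,\epsilon)$ be the expectation, starting from the state $(j,x,\epsilon)$, of the product of $u_l/a$ over those $l\in F$ with $\min I_j\leq l<L$. We claim that
\begin{equation}\label{E:induction}
V(j,x,\epsilon)\leq\frac2x\qquad\text{and}\qquad V(j,x,0)+V(j,x,1)\leq2.
\end{equation}
For large $j$ we have $V=1$, so we may argue by downward induction on $j$. Put $m:=|F\cap I_j|$. Conditioning on the first choice gives
\begin{equation}\label{E:recursion}
V(j,x,\epsilon)=a^{-m}\sum_{w\supset F\cap I_j}a^{|w|}\,\frac{x'}x\,V'(w).
\end{equation}
Here $w$ runs over the families with first index $\epsilon$, and $V'(w)$ equals $1$ if $\delta=*$ and $V(j+1,x_i,\delta)$ otherwise. In both cases $V'(w)\leq2/x'$.

Suppose first that $m>r$. By Lemma~\ref{L:codes}(a), at most one set in all twelve families contains $F\cap I_j$. So one of $V(j,x,0)$ and $V(j,x,1)$ vanishes, and the other is at most $2/x\leq2$. This gives \eqref{E:induction}.

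Suppose next that $m\leq r$. Let $b_i:=q(k_i,m)$ if $m\leq1$, and $b_i:=q(k_i,m)+n^{-2}a^m$ otherwise. In each family $\C(\epsilon,i,\delta)$, the proportion of sets containing $F\cap I_j$ is at most $b_i$. For $m\leq1$ it equals $b_i$ by rotation invariance, and for $m\geq2$ we use Lemma~\ref{L:codes}(b). By \eqref{E:recursion}, the induction hypothesis and \eqref{E:mass},
\begin{align*}
V(j,x,\epsilon)&\leq a^{-m}\sum_{i=0,1}b_i\,\frac{M_ia^{k_i}}x\Big(2+x_i\big(V(j+1,x_i,0)+V(j+1,x_i,1)\big)\Big)\\
&\leq a^{-m}(t_0b_0+t_1b_1).
\end{align*}
The last expression equals $1$ if $m\leq1$, and is less than $1$ if $m\geq2$ by Lemma~\ref{L:weights}. So \eqref{E:induction} holds in this case too.

It follows that $\Phi(F)=\frac12\big(V(0,1,0)+V(0,1,1)\big)\leq1$. If $|F|\leq1$, then $m\leq1$ at every step, and the same induction gives $V=1$ throughout.

\medskip\noindent{\bf Proof of (ii).}
Translate $F$ into an interval $I_j$ so long that $|F|\leq an_j-\sqrt{n_j}$. We have just seen that $V(j,x,\epsilon)<1$ for all $x$ and $\epsilon$. The interval $I_j$ is reached with positive probability, and if it is not reached, the product defining $\Phi$ is empty. So $\Phi<1$ for this translate.

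\medskip\noindent{\bf Proof of (iii).}
Let $|u|$ be the number of ones in $u$. The ratios in \eqref{E:prob} telescope from the initial value $1$ to the final value $2$. So a complete history, including the initial bit, has probability $\frac12\cdot a^{|u|}\cdot2=a^{|u|}$. Since $u$ is a function of the history, $H(u)\leq\log(1/a)\,\E|u|$. Finally, $\Phi(\{l\})=1$ says that the event $\{l<L,\ u_l=1\}$ has probability $a\,\mathbb P(l<L)$. Summing over $l$ gives $\E|u|=a\,\E L$. \qed

\section{From words to sets}

We now write independent copies of $u$ along orbits. The difficulty is that when $h(T)=h_a$, no entropy is left over to mark where the copies begin. To get around this we use infinitely many layers. The randomness that supplies the letters of the layers above $k$ is used a second time, to tell layer $k$ where to write.

We need one external result.

\begin{theoremS}
Let $p$ be a probability distribution on a countable set with $H(p)<\infty$. Every ergodic system with $h(T)\geq H(p)$ carries a measurable function $\xi$ such that $\xi,\xi\circ T,\xi\circ T^2,\ldots$ are independent with distribution $p$.
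\end{theoremS}

\subsection{Stacks}

The following matching device goes back to Meshalkin \cite{Me59}. At each time $t\in\Z$, first $c_t$ items are put on a stack, and then $d_t$ requests are made, each of which takes the top item. The \emph{run from $s$} starts with an empty stack at time $s$, and leaves a request unserved if it finds the stack empty.

Compare the run from $s$ with the run from $s+1$. Requests that were already served keep their items. The items put on at time $s$ go, from the top down, to the earliest of the other requests made at times $\geq s$. So if a request is served in some run, it receives a well-defined item, which is determined by what happens up to the time of the request.

\begin{lemma}\label{L:stack}
If $(c_t,d_t)_{t\in\Z}$ is stationary and ergodic and $\E c_0=\E d_0<\infty$, then almost surely every request is served in some run.
\end{lemma}

\begin{proof}
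Call a time bad if one of its requests is never served. If $0$ is bad, then in each run from $s\leq0$ the stack is empty at the end of time $0$. Hence $\sum_{t=s}^0(d_t-c_t)$ is at least the number of bad times in $[s,0]$. Divide by $|s|$ and apply the ergodic theorem. We find that bad times have probability zero.
\end{proof}

\subsection{Layers}\label{SS:layers}

Let $G$ be a countably infinite group. Let $\beta_1,\beta_2,\ldots$ be positive with sum $1$, and let $p_1,p_2,\ldots$ be distributions on $\{0,1\}$ with $0<p_k(1)<1/2$ and $\sum_kH(p_k)<\infty$. Consider
$$
(Y,\nu):=\prod_{k\geq1}\big(\{0,1\}^G,p_k^G\big),\qquad y=(y_1,y_2,\ldots),\qquad(gy)_k(g')=y_k(g'g).
$$
Since $\sum_kp_k(1)<\infty$, this is a Bernoulli shift over a countable base of entropy $\sum_kH(p_k)$. Let $\cZ_k$ be the invariant $\sigma$-algebra generated by the $y_j$ with $j>k$.

Put $\gamma_k:=\beta_1+\cdots+\beta_k$. For $j\geq3$, choose $B_j\subset\{0,1\}^G$ of $p_j^G$-measure $\gamma_{j-2}/\gamma_{j-1}$ that contains a cylinder of zeros, that is, all points vanishing on some finite set. Let
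$$
U_0:=\emptyset,\qquad U_k:=\{y\colon y_j\in B_j\text{ for all }j\geq k+2\},\qquad D_k:=U_k\setminus U_{k-1}.
$$
Then $\nu(U_k)=\gamma_k$. So the \emph{layers} $D_1,D_2,\ldots$ partition $Y$ up to a null set, and
$$
\nu(D_k)=\beta_k,\qquad D_k\in\cZ_k,\qquad D_1\in\cZ_2.
$$
Moreover,
\begin{equation}\label{E:D1}
\nu\Big(\bigcap_{g\in F}g^{-1}D_1\Big)>0\quad\text{for every finite }F\subset G.
\end{equation}
Indeed, this measure is the product over $j$ of the measures of $\bigcap_{g\in F}g^{-1}B_j$. Each factor is positive because of the cylinder of zeros, and the differences between $1$ and the factors are summable.

For $A\subset Y$ and finite $F\subset G$, define
$$
W_k(y):=\prod_{g\in F,\ gy\in D_k}\frac{\one_A(gy)}a.
$$

\begin{lemma}\label{L:layers}
Suppose that $A\cap D_k\in\cZ_{k-1}$ for every $k$, and that for every finite $F\subset G$:
\begin{enumerate}[(a)]
\item $\E(W_k\mid\cZ_k)\leq1$ for all $k$, with equality if $|F|=1$;
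\item if $|F|\geq2$, then $\E(W_1\mid\cZ_1)<1$ on a subset of $\bigcap_{g\in F}g^{-1}D_1$ of positive measure.
\end{enumerate}
Then $\nu(A)=a$ and $A$ is strictly totally under-recurrent.
\end{lemma}

\begin{proof}
Let $P_k:=\prod_{j\geq k}W_j$, so that $\E P_1=a^{-|F|}\nu(\bigcap_{g\in F}g^{-1}A)$. Since $P_{k+1}$ is $\cZ_k$-measurable,
$$
\E P_k=\E\big(\E(W_k\mid\cZ_k)\,P_{k+1}\big)\leq\E P_{k+1}.
$$
The finite set $Fy$ meets only finitely many layers, so $\E P_k\to1$ by bounded convergence. If $|F|=1$, every step is an equality. If $|F|\geq2$, the first step is strict, because $P_2=1$ on the set in (b).
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

It remains to show that (iii) implies (i). Let $u$ be given by Proposition~\ref{P:word}, and let $\lambda:=\E L$. Write $1/\lambda=\sum_{k\geq1}1/N_k$ with positive integers $N_k$. Apply Section~\ref{SS:layers} to $G=\Z$, with
$$
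\beta_k:=\frac\lambda{N_k},\qquad H(p_k)=\frac{H(u)}{N_k}.
$$
Such $p_k$ exist because $0<H(u)/N_k\leq h_a\beta_k<\log2$. The base of $Y$ has entropy $H(u)/\lambda\leq h_a$.

Let $S$ be the shift on $Y$. Call a set \emph{causal} if it depends only on the coordinates at times $\leq0$. We choose the sets $B_j$ causal, so that the layers are causal. We also choose causal sets $R_k$ of measure $1/N_k$, such that $R_k$ depends only on $y_{k+1}$ and its complement contains a cylinder of zeros.

\medskip\noindent{\bf Definition of $A\cap D_k$.}
Call $t$ an \emph{arrival time} if $S^ty\in R_k$, and a \emph{slot} if $S^ty\in D_k$. Both notions are determined by $\cZ_k$. We proceed in three steps.

First, at every time $t$ put the symbol $y_k(t)$ on a stack, and at each arrival time request $N_k$ symbols. By Lemma~\ref{L:stack}, each arrival time receives a label in $\{0,1\}^{N_k}$. Given $\cZ_k$, different labels are read from disjoint, fixed sets of coordinates of $y_k$. So they are independent with distribution $p_k^{N_k}$, whose entropy is $H(u)$.

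Second, apply the Sinai factor theorem to the one-sided Bernoulli shift with base $p_k^{N_k}$, taking for $p$ the distribution of $u$. Evaluate the resulting function $\xi$ on the label of an arrival time $t$, followed by the labels of the earlier arrival times in decreasing order of time. This produces a word $u^{(t)}$. Given $\cZ_k$, these words are independent copies of $u$.

Third, use a new stack. At each arrival time $t$ put the letters of $u^{(t)}$ on it, with the first letter on top, and at each slot request one letter. The mean supply is $\lambda/N_k=\beta_k$, which equals the mean demand. By Lemma~\ref{L:stack}, every slot receives a letter. Let $A\cap D_k$ be the set of $y\in D_k$ for which the slot $0$ receives the letter $1$.

The construction commutes with $S$. The set $A\cap D_k$ is causal and belongs to $\cZ_{k-1}$.

\medskip\noindent{\bf Verification of (a).}
Fix $k$ and a finite $F\subset\Z$. Let $W^{(s)}$ be the part of the product $W_k$ that comes from slots served in the run of the second stack from $s$. Then $W^{(s)}=1$ for $s>\max F$, and $W^{(s)}\to W_k$ boundedly as $s\to-\infty$.

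Condition on $\cZ_k$ and on the words that arrive after time $s$. This determines $W^{(s+1)}$. If $s$ is not an arrival time, then $W^{(s)}=W^{(s+1)}$. If it is, number the slots $t\geq s$ that are not served in the run from $s+1$ as $0,1,2,\ldots$, in increasing order. Let $F_s$ be the set of numbers given to elements of $F$; it too is determined by the conditioning. Slot number $l$ receives the letter $u^{(s)}_l$ as long as $l$ is less than the length of $u^{(s)}$. So the conditional expectation of $W^{(s)}$ is
$$
W^{(s+1)}\,\Phi(F_s)\leq W^{(s+1)},
$$
with equality if $|F|=1$. Hence $\E(W^{(s)}\mid\cZ_k)$ does not increase as $s$ decreases, and it is identically $1$ if $|F|=1$. This proves (a).

\medskip\noindent{\bf Verification of (b).}
Let $k=1$ and $|F|\geq2$. Condition (b) is unaffected by translating $F$. So by Proposition~\ref{P:word}(ii) we may assume that $F\subset[0,M]$ and $\Phi(F)<1$.

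By the choice of $R_1$, with positive probability a given interval of length $M$ contains no arrival time. Considering the last arrival before it and using stationarity, we see that with positive probability $0$ is the only arrival time in $[0,M]$. This event depends only on $y_2$. The event that all times in $[0,M]$ are slots lies in $\cZ_2$, and it has positive probability by \eqref{E:D1}. So the two events occur together with positive probability. When they do, $W^{(1)}=1$ and $F_0=F$, whence
$$
\E(W_1\mid\cZ_1)\leq\E(W^{(0)}\mid\cZ_1)=\Phi(F)<1.
$$

\medskip\noindent{\bf Conclusion.}
By Lemma~\ref{L:layers}, $A$ is strictly totally under-recurrent and has measure $a$. Being causal, it has the form $\{y\colon(y(0),y(-1),\ldots)\in A'\}$.

Now let $(X,\X,\mu,T)$ be ergodic with $h(T)\geq h_a$. Take $\xi$ from the Sinai factor theorem, with $p$ the base of $Y$, and let
$$
\widetilde A:=\{x\colon(\xi(x),\xi(Tx),\ldots)\in A'\}.
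$$
Then $\mu(\bigcap_{n\in F}T^{-n}\widetilde A)=\nu(\bigcap_{n\in F}S^nA)$ for every finite $F\subset\N_0$. So $\widetilde A$ is the required set. \qed

\subsection{Non-ergodic systems}\label{SS:nonerg}

We justify the second remark after Theorem~\ref{T:main}. Let $T$ be invertible, and let $A$ be totally under-recurrent of measure $a$. By the mean ergodic theorem, the conditional expectation of $\one_A$ on the invariant sets has $L^2$ norm at most $a$, so it is constant.

Thus, after conditioning on an invariant set $Z$ of positive measure, $A$ still has measure $a$. The proof of Lemma~\ref{L:lower} then loses only the additive constant $\log(1/\mu(Z))$. So the restriction of $T$ to each such $Z$ has entropy at least $h_a$, and hence so does almost every ergodic component.

Conversely, under this last condition the system factors onto a Bernoulli shift of entropy $h_a$, by the non-ergodic factor theorem of Kieffer and Rahe \cite{KR81}. We then pull back the set given by Theorem~\ref{T:main}.

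\section{Actions of amenable groups}

We use two facts about a free ergodic action of a countably infinite amenable group $G$ on a Lebesgue space. It has the same orbits as some ergodic invertible transformation \cite{OW80}. It also factors onto every Bernoulli shift over $G$ of smaller or equal entropy (\cite{OW87}; see also \cite[Theorem~1.1]{Se20}).

\begin{proof}[Proof of Theorem~\ref{T:amenable}]
Again only (iii)$\Longrightarrow$(i) remains. Apply Section~\ref{SS:layers} with $\beta_k:=2^{-k}$ and $H(p_k)=2^{-k}h_a$. Then $Y$ has entropy $h_a$, so it suffices to find the set in $Y$.

Fix $k$ and write $z:=(y_j)_{j>k}$. The action on the $z$-coordinates is free and ergodic; let $S$ be an ergodic invertible transformation with the same orbits. For almost every $z$, the equation $S^tz=g_tz$ defines a bijection $t\mapsto g_t$ from $\Z$ to $G$.

At time $t$ put the symbol $y_k(g_t)$ on a stack, and if $g_ty\in D_k$, request $2^k$ symbols. The requests depend only on $S^tz$, so Lemma~\ref{L:stack} applies. Each time $t$ with $g_ty\in D_k$ thus receives a label. Given $\cZ_k$, the labels are independent with distribution $p_k^{2^k}$, of entropy $h_a$.

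By Theorem~\ref{T:main}, the two-sided Bernoulli shift with this base has a strictly totally under-recurrent set $B$ of measure $a$. For $y\in D_k$, list the labels in order of time, with the label of time $0$ in position $0$. Put $y$ in $A$ if this sequence lies in $B$. Then $A\cap D_k\in\cZ_{k-1}$.

Replacing $y$ by $g_ty$ just shifts time by $t$. So the points $gy\in D_k$ with $g\in F$ correspond to distinct shifts of one sequence of labels. If there are $m$ such points, then $\E(W_k\mid\cZ_k)$ is $a^{-m}$ times the measure of an intersection of $m$ distinct translates of $B$. This equals $1$ for $m\leq1$ and is less than $1$ for $m\geq2$. Together with \eqref{E:D1}, this verifies the hypotheses of Lemma~\ref{L:layers}.
\end{proof}

\section{Under-recurrence of finite order in zero entropy}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Let $(K_n,U_n)_{n\in\Z}$ be a stationary process such that $K_n$ takes every integer value with positive probability, and $U_n$ is uniform on $[0,1]$ and independent of $K_n$. Say that $n<n'$ are \emph{matched} if $K_n=n'-n=-K_{n'}$. Put
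$$
\omega_n:=\begin{cases}\one_{\{U_{n'}>1-a\}}&\text{if $n$ is matched with some }n'>n,\\ \one_{\{U_n<a\}}&\text{otherwise.}\end{cases}
$$

Suppose first that the pairs $(K_n,U_n)$ are independent, and condition on all the $K_n$. Each $\omega_n$ has mean $a$, and different matched pairs and unmatched sites behave independently. The two letters of a matched pair are both $1$ with probability $\max(2a-1,0)<a^2$. Since any two sites are matched with positive probability, the set $\{\omega_0=1\}$ is strictly totally under-recurrent.

Now the event $\{\omega_n=1\text{ and }K_n=k_n\text{ for all }n\in F\}$ involves at most $2|F|$ of the pairs $(K_n,U_n)$. Sum over the integers $k_n$. We see that for $|F|\leq\ell+1$, the probability that $\omega=1$ on $F$ is unchanged if the pairs are only $(2\ell+2)$-wise independent.

Flaminio \cite{Fl93} constructed non-degenerate stationary processes that are mixing, have zero entropy, and are $(2\ell+2)$-wise independent. A product of countably many independent copies keeps these properties and has a non-atomic marginal. So $(K_n,U_n)$ can be realized as a function of its $n$-th coordinate.
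\end{proof}

\section{Combinatorial consequences}

\begin{proof}[Proof of Theorem~\ref{T:comb}]
Suppose that $E$ satisfies \eqref{E:comb}. By inclusion--exclusion, all blocks have frequencies in $\one_E$. Apply Lemma~\ref{L:lower} to the resulting distribution on $\{0,1\}^n$. This gives $H_n(E)\geq nh_a$, so the distribution charges at least $e^{nh_a}=a^{-an}$ blocks.

For the last assertion, take an ergodic system of entropy $h_a$ and the set $A$ given by Theorem~\ref{T:main}(i). For almost every $x$, the set $E:=\{n\in\N\colon T^nx\in A\}$ has the same block frequencies as the process $(\one_A\circ T^n)$. So $d(E)=a$, the inequalities \eqref{E:comb} are strict, and $\lim_nH_n(E)/n\leq h_a$. The first part gives the reverse inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad17} T.~Adams. Over recurrence for mixing transformations. arXiv:1701.04345.

\bibitem{ABS18} T.~Adams, V.~Bergelson, W.~Sun. Under- and over-independence in measure preserving systems. arXiv:1807.02966.

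\bibitem{Be96} V.~Bergelson. Ergodic Ramsey theory---an update. In \emph{Ergodic theory of $\Z^d$-actions}, London Math. Soc. Lecture Note Ser. {\bf 228} (1996), 1--61.

\bibitem{BFW17} M.~Boshernitzan, N.~Frantzikinakis, M.~Wierdl. Under-recurrence in the Khintchine recurrence theorem. \emph{Israel J. Math.} {\bf 222} (2017), 815--840. Results are numbered as in arXiv:1603.07720.

\bibitem{Fl93} L.~Flaminio. Mixing $k$-fold independent processes of zero entropy. \emph{Proc. Amer. Math. Soc.} {\bf 118} (1993), 1263--1269.

\bibitem{FKNP21} K.~Frankston, J.~Kahn, B.~Narayanan, J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} {\bf 194} (2021), 475--495.

\bibitem{Kh34} A.~Khintchine. Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes''. \emph{Compositio Math.} {\bf 1} (1934), 177--179.

\bibitem{KR81} J.~Kieffer, M.~Rahe. Selecting universal partitions in ergodic theory. \emph{Ann. Probab.} {\bf 9} (1981), 705--709.

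\bibitem{LS03} R.~Lyons, J.~Steif. Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination. \emph{Duke Math. J.} {\bf 120} (2003), 515--575.

\bibitem{Me59} L.~Meshalkin. A case of isomorphism of Bernoulli schemes. \emph{Dokl. Akad. Nauk SSSR} {\bf 128} (1959), 41--44.

\bibitem{OW75} D.~Ornstein, B.~Weiss. Unilateral codings of Bernoulli systems. \emph{Israel J. Math.} {\bf 21} (1975), 159--166.

\bibitem{OW80} D.~Ornstein, B.~Weiss. Ergodic theory of amenable group actions. I: The Rohlin lemma. \emph{Bull. Amer. Math. Soc.} {\bf 2} (1980), 161--164.

\bibitem{OW87} D.~Ornstein, B.~Weiss. Entropy and isomorphism theorems for actions of amenable groups. \emph{J. Analyse Math.} {\bf 48} (1987), 1--141.

\bibitem{PS97} A.~Panconesi, A.~Srinivasan. Randomized distributed edge coloring via an extension of the Chernoff--Hoeffding bounds. \emph{SIAM J. Comput.} {\bf 26} (1997), 350--368.

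\bibitem{Se20} B.~Seward. Positive entropy actions of countable groups factor onto Bernoulli shifts. \emph{J. Amer. Math. Soc.} {\bf 33} (2020), 57--101.

\bibitem{Si64} Ya.~Sinai. On a weak isomorphism of transformations with invariant measure. \emph{Mat. Sb.} {\bf 63} (1964), 23--42.

\end{thebibliography}

\end{document}
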